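# A Nielsen–Thurston classification for the relative arc graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a surface of infinite type with an isolated puncture $p$. We determine which mapping classes act elliptically, loxodromically and parabolically on the relative arc graph $\mathcal A(S,p)$. A mapping class is elliptic exactly when it is reducible. On a planar surface, an irreducible class is loxodromic if its rotation number at $p$ is rational, and parabolic otherwise. We construct parabolic classes with every irrational rotation number. In particular, the ray graph of the plane minus a Cantor set has parabolic mapping classes, which answers a question of Bestvina, Fanoni and Tao.

## 1. Introduction

Let $S$ be a connected orientable surface of infinite type, without boundary and with an isolated puncture $p$. The *relative arc graph*, or loop graph, $\mathcal A=\mathcal A(S,p)$ has a vertex for each isotopy class of essential simple arcs from $p$ to $p$. Edges record disjointness, and $d$ denotes the graph metric. The graph is hyperbolic and unbounded [B1, AFP]. The group $\mathrm{Map}(S,p)$ of orientation-preserving mapping classes fixing $p$ acts on it. For the plane minus a Cantor set, $\mathcal A$ is equivariantly quasi-isometric to Calegari's ray graph [B1].

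Abbott, Miller and Patel [AMP] proposed classifying the loxodromic elements of this action as a route to a Nielsen–Thurston theory in infinite type.

### Previous results

Families of loxodromics were constructed in [B1, AMP, MV, PT]; see also [AP]. Bavard and Walker [BW] identified $\partial\mathcal A$ with the set of high-filling cliques, defined below. They proved that a loxodromic preserves two finite such cliques and has rational rotation number. Bavard [B2] showed that infinite high-filling cliques exist.

Bestvina, Fanoni and Tao [BFT] proved a structure theorem for the well-tempered mapping classes, all of which are elliptic. They record that the general classification of isometries is open, and ask whether any mapping class is parabolic on the ray graph (compare [AIM, Problem 2.55]). Fanoni and Hensel [FH] found a parabolic on a different graph, the nonseparating curve graph of a genus-one surface.

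### New results

Fix a complete hyperbolic metric on $S$ whose limit set is the whole circle.

- A *ray* is a complete simple geodesic issuing from $p$. It is a *loop* if it also ends at $p$.
- Two geodesics *cross* if they meet transversally. A *clique* is a nonempty set of pairwise non-crossing rays.
- A ray is *filling* if it crosses every loop. A *high-filling clique* is a maximal clique consisting of filling rays. Each such clique $M$ determines a geodesic lamination $\Lambda_M$, on which its rays accumulate (§2).
- A mapping class is *reducible* if the orbit of some non-filling ray is a clique, and *irreducible* otherwise.
- The geodesics issuing from $p$ form a circle. We write $\rho(f)$ for the rotation number of $f$ on this circle.

**Theorem A.** *Let $f\in\mathrm{Map}(S,p)$.*

1. *$f$ is elliptic if and only if it is reducible. In that case some orbit in $\mathcal A$ has diameter at most $5$.*
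2. *$f$ is loxodromic if and only if it has no periodic loop and preserves a finite high-filling clique.*
3. *$f$ is parabolic if and only if it has no periodic loop and preserves an infinite high-filling clique.*
4. *If $f$ is irreducible and preserves the high-filling clique $M$, then $f$ is loxodromic if and only if some $f$-invariant geodesic lamination crosses $\Lambda_M$.*

The "only if" direction of (2) is due to Bavard and Walker.

**Theorem B.** *Let $S$ be planar and let $f$ be irreducible. Then $f$ is loxodromic if $\rho(f)$ is rational, and parabolic if $\rho(f)$ is irrational.*

**Theorem C.** *Suppose that $S$ is the flute (the plane minus an infinite closed discrete set), or has a clopen Cantor set of planar ends, or has infinite genus. Then every irrational $\alpha\in\mathbb R/\mathbb Z$ is the rotation number of a parabolic element of $\mathrm{Map}(S,p)$.*

Theorem C covers every $S$ with finitely many isolated punctures, including the plane minus a Cantor set.

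A map $f$ is *tempered* if $i(f^nc,c')$ is bounded in $n$ for all curves $c,c'$. The programme outlined in [BFT] is to cut any mapping class into pieces that are tempered or preserve two transverse laminations. Our examples exhibit a third behaviour.

**Corollary D.** *There is a non-tempered mapping class $f$ of the flute with an invariant lamination $\Lambda$ that crosses every closed geodesic, such that no $f$-invariant lamination crosses $\Lambda$.*

We do not decide whether Theorem B holds in positive genus, or which of the remaining finite-genus surfaces have parabolics.

Several ideas are borrowed. Surgery on arcs is the unicorn construction of [HPW]. Lemma 3.2 adapts Casson's limiting argument [CB]. Theorem B is modelled on Oliveira's first-entry argument for homoclinic points on the sphere [O]. Theorem C applies approximation by conjugation [AK] to a version of the wagon wheel maps of [FHT], and bounds distance in the spirit of the "begins like" arguments of [B1, AMP].

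## 2. Rays and cliques

Write $S=\mathbb H/\Gamma$, where $\mathbb H$ is the upper half-plane and $\infty$ is a lift of $p$ with stabilizer generated by $z\mapsto z+1$. A geodesic issuing from $p$ lifts to a vertical line, and we identify it with the foot $x\in\mathbb R/\mathbb Z$ of that line. We call it an *arc* if $x\in\Gamma\infty$. Thus loops are the simple arcs.

A *lift* $F$ of a mapping class $f$ is the homeomorphism of $\partial\mathbb H$ induced by a lift of a representative. It normalizes $\Gamma$. Unless we say otherwise, $F$ fixes $\infty$.

A *crossing* of two geodesics is a $\Gamma$-orbit of pairs of lifts with linked endpoints. We use the following elementary facts.

- Crossing is an open condition. In particular, the rays form a compact subset of $\mathbb R/\mathbb Z$.
- The map $f$ carries the crossings of $r$ with $s$ bijectively to those of $fr$ with $fs$. If $r$ and $s$ are rays, it preserves their order along each ray.
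- Two arcs, or two proper initial segments of geodesics issuing from $p$, have finitely many crossings.
- A crossing of $r$ with $s$ determines an arc: go out along $r$ and back along $s$. This path is essential because crossing lifts have distinct initial points.

**Surgery.** If two initial segments cross, or one crosses itself, then their union carries a loop. Use the first self-crossing of a segment if there is one. Otherwise follow one segment until it first meets the other, and return along the other. Any geodesic crossing the resulting loop crosses one of the segments.

**Lemma 2.1.** *Let $a,b$ be loops and $r,s$ rays such that consecutive terms of $a,r,s,b$ do not cross. Then $d(a,b)\le5$.*

*Proof.* We first show that $d(a,b)\le2$ if neither $a$ nor $b$ crosses $r$. We may assume $r$ is not a loop. Cut $\mathbb H$ along the lifts of $a$ and $b$, and let $P$ be the convex piece containing a vertical lift of $r$.

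If $P$ had trivial stabilizer, it would have finitely many sides. Since the limit set is full, its ideal points would then lie in $\Gamma\infty$, and $r$ would be a loop. So some $\gamma\ne1$ preserves $P$. As $P$ lies between two vertical lines, $\gamma\infty\neq\infty$. The arc $\gamma\infty$ crosses neither $a$ nor $b$, and after surgery, if needed, we get a loop with the same property.

In general we may therefore assume that $r$ crosses $b$ and $s$ crosses $a$. Let $a_0$ be the initial segment of $a$ ending at the first point of $\overline{a\cap s}$. Define $b_0$ in the same way using $\overline{b\cap r}$.

If $a_0$ and $b_0$ meet, truncate both at a common point. Surgery gives a loop crossing neither $r$ nor $s$, so $d(a,b)\le4$.

Otherwise lengthen $a_0$ and $b_0$ slightly, so that they remain disjoint and cross $s$ and $r$ respectively. Surgery gives loops $a'$ and $b'$ carried by the disjoint sets $a_0\cup s$ and $b_0\cup r$. Neither $a$ nor $a'$ crosses $r$, and neither $b$ nor $b'$ crosses $s$. Hence $d(a,b)\le2+1+2$. ∎

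The next lemma is essentially contained in [BW].

**Lemma 2.2.** *Let $r$ be a filling ray.*

*(a) The geodesics issuing from $p$ that do not cross $r$ form a closed clique. It is the unique maximal clique containing $r$.*

*(b) No nontrivial element of $\Gamma$ fixes the terminal point of a lift of $r$.*

*(c) If $r$ lies in a high-filling clique, any sequence of loops converging to $r$ is unbounded in $\mathcal A$.*

*Proof.* (a) A crossing or self-crossing among these geodesics would give, by surgery, a loop not crossing $r$.

(b) Otherwise $r$ exits a cusp or spirals onto a closed geodesic. Follow $r$ to a short horocycle or the boundary of a thin collar, go around it, and return. This gives a loop not crossing $r$.

(c) Suppose the loops are joined to a fixed loop $\ell$ by paths of bounded length. A subsequential limit of these paths is a finite chain of rays from $r$ to $\ell$ in which consecutive terms do not cross. By (a), the whole chain lies in the high-filling clique. But $\ell$ is not filling. ∎

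By (a), high-filling cliques are exactly the loop-free components of the non-crossing graph on rays, as in [BW]. We use two published results.

**(BW)** There is an equivariant bijection between high-filling cliques and $\partial\mathcal A$. The cliques corresponding to the two fixed points of a loxodromic are finite [BW, Theorem 6.3.1 and §7.1].

**(G)** A parabolic isometry of a hyperbolic space fixes exactly one boundary point, and a loxodromic fixes exactly two. Properness is not needed [DSU, §6.1].

Let $M$ be a high-filling clique and $\widetilde M\subset\mathbb R$ its preimage. A *gap* is a component $(x,y)$ of $\mathbb R\setminus\widetilde M$. Its *side* $\lambda$ is the geodesic from $x$ to $y$. Its *triangle* $T$ is the open ideal triangle with vertices $\infty,x,y$.

**Lemma 2.3.** *Let $r\in M$, and let $(x,y)$ be a gap.*

*(a) No lift of $r$ meets $T\cup\lambda$, and there are lifts of $r$ converging to $\lambda$ from below.*

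*(b) The set $T\cup\lambda$ embeds in $S$. Gaps that are distinct modulo $1$ give disjoint images.*

*(c) The gap contains a loop.*

*Proof.* (a) Consider the lamination of $\mathbb H$ obtained by closing up the lifts of $r$. Its leaves do not cross the verticals at $x$ and $y$. By Lemma 2.2(a), every vertical in the gap crosses a leaf.

Take the highest leaf over some point of the gap, with endpoints $x\le x'<y'\le y$. If $x'>x$, a leaf crossing the vertical at $x'$ would be higher still. So $x'=x$, and likewise $y'=y$. Thus $\lambda$ is the highest leaf. It is not a lift of $r$, because $x,y\notin\Gamma\infty$.

(b) By (a), $T$ is a complementary region of the closure of all lifts of rays in $M$. It is the only such region adjacent to $\lambda$. So if $\gamma(T\cup\lambda)$ meets the corresponding set $T'\cup\lambda'$ of some gap, then $\gamma T=T'$. The only vertex of these triangles in $\Gamma\infty$ is $\infty$, so $\gamma$ is an integer translation.

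(c) By (b), a vertical segment extending slightly below $\lambda$ embeds in $S$. Go out along it to the point where $r$ first meets it, and return along $r$. The lift of this loop ends at the initial point of a lift of $r$ below $\lambda$, hence in $(x,y)$. ∎

Define $\Lambda_M$ to be the closure of the union of the images of the sides. By Lemma 2.3(a) it is a lamination, and a geodesic that crosses it crosses every ray of $M$ infinitely often. Conversely,

$$\text{a closed geodesic that crosses a ray of }M\text{ crosses }\Lambda_M. \tag{2.1}$$

Indeed, by Lemma 2.2(b) the endpoints of its lifts lie in gaps, and some lift has its endpoints in different gaps.

## 3. Proof of Theorem A

**Lemma 3.1.** *If $f$ has a periodic arc, then it has a periodic loop whose orbit is a clique.*

*Proof.* All periodic points of an orientation-preserving circle homeomorphism have the same period $e$. Fix a small cusp neighbourhood of $p$. For an arc $u$, let $|u|$ be the distance between the horoballs at the two ends of a lift. Only finitely many arcs have $|u|$ below a given bound. So some periodic arc $u$ minimizes
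$$L(u)=\sum_{i=0}^{e-1}|f^iu|.$$

Suppose a lift $x_1x_3$ of $u$ crosses a lift $x_2x_4$ of $f^ku$, where $k=0$ is allowed. There are finitely many such crossings. Hence a lift of a power of $f$, not necessarily fixing $\infty$, fixes all four points $x_i$. The arcs $x_1x_2$ and $x_3x_4$ are therefore periodic.

The Ptolemy relation [P] gives
$$|x_1x_2|+|x_3x_4|<|x_1x_3|+|x_2x_4|,$$
and the same holds for the images under each $f^i$. Summing gives $L(x_1x_2)+L(x_3x_4)<2L(u)$, contradicting minimality. ∎

Let $\omega^\pm(\ell)$ be the sets of accumulation points of $f^{\pm n}\ell$ as $n\to+\infty$.

**Lemma 3.2.** *If $f$ has no periodic loop, then $\omega^\pm(\ell)$ is an invariant clique for every loop $\ell$.*

*Proof.* Fix $k$. For a ray $r$, let $U(r)$ be the set of arcs determined by crossings of $r$ with $f^kr$. Then $U(fr)=fU(r)$. Also, any finite subset of $U(r)$ lies in $U(r')$ for all $r'$ close to $r$. Since $U(\ell)$ is finite, $U(r)$ is finite for $r\in\omega^\pm(\ell)$.

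By Poincaré's theory of circle homeomorphisms, such an $r$ is recurrent. So $U(r)\subset U(f^nr)=f^nU(r)$ for some $n>0$. Thus $f^n$ permutes the finite set $U(r)$, which is empty by Lemma 3.1. The orbit of $r$ is therefore a clique. So is its closure, which is the minimal set $\omega^\pm(\ell)$. ∎

**Proof of Theorem A(1).** Suppose the orbit of $r$ is a clique and the loop $\ell$ does not cross $r$. Lemma 2.1, applied to $\ell,r,f^nr,f^n\ell$, gives $d(\ell,f^n\ell)\le5$ for all $n$.

Now let $f$ be irreducible. Then every invariant clique consists of filling rays, and by Lemma 3.1 there is no periodic loop. By Lemmas 3.2 and 2.2(a), $\omega^\pm(\ell)$ lies in a unique maximal clique, which is therefore invariant. We conclude:

$$\text{if }f\text{ is irreducible, each }\omega^\pm(\ell)\text{ lies in an invariant high-filling clique.} \tag{3.1}$$

By Lemma 2.2(c), $f$ is not elliptic. ∎

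**Lemma 3.3.** *Suppose $f$ has no periodic loop and preserves a high-filling clique $M$. Then $f$ is not elliptic. If some gap is periodic modulo $1$, then $f$ preserves a second high-filling clique and is loxodromic.*

*Proof.* If no gap is periodic, the iterates of a loop lie in distinct gaps, whose lengths tend to zero. They accumulate on $M$, so $f$ is not elliptic by Lemma 2.2(c).

Now let $F$ be a lift of a power of $f$ that preserves a gap $(x,y)$ with side $\lambda$. Let $r$ be the ray at $x$. Then $F$ permutes the lifts of $r$.

*Step 1: $F$ fixes a ray in the gap.* Suppose $F$ has no fixed point in $(x,y)$. After inverting $F$ if necessary, $F(t)>t$ there. By Lemmas 2.3(a) and 2.2(b), some lift $\mu$ of $r$ has endpoints $x<x'<y'<y$ so close to $x$ and $y$ that $Fx'<y'$. Then $x'<Fx'<y'<Fy'$, so $\mu$ crosses $F\mu$. This contradicts the simplicity of $r$.

So $F$ has a fixed point in the gap. Take a loop $\ell$ in the gap. At least one of the limits $\lim F^{\pm n}\ell$ is a fixed ray $s\in(x,y)$.

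*Step 2: $f$ is not elliptic.* Crossings of $r$ with $s$ correspond to lifts $\mu$ of $r$ crossing the vertical at $s$. Higher lifts come earlier on $s$. Call a crossing *minimal* if no other crossing precedes it on both rays. Minimal crossings exist, and $F$ permutes them.

A minimal crossing $\mu$ determines a loop, namely the initial point of $\mu$. Hence $F\mu\ne\mu$. After inverting $F$ if necessary, $F\mu$ is higher than $\mu$.

The rising lifts $F^n\mu$ eventually pass any other lift $\mu'$ crossing this vertical. Otherwise, by minimality, infinitely many crossings would precede $\mu'$ on $r$ and precede $\mu$ on $s$. Hence $F^n\mu\to\lambda$. The initial points of these lifts are iterates of a loop, and they converge to $x$ or $y$. Lemma 2.2(c) shows that $f$ is not elliptic.

*Step 3.* By Theorem A(1), $f$ is irreducible. By (3.1), $s$ lies in an invariant high-filling clique. This clique differs from $M$, so $f$ is loxodromic by (BW) and (G). ∎

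**Proof of Theorem A(2) and (3).** A non-elliptic $f$ is irreducible, so it has no periodic loop and preserves a high-filling clique $M$. Conversely, these two properties imply that $f$ is not elliptic, by Lemma 3.3. If $M$ is finite, its gaps are periodic and $f$ is loxodromic. If $M$ is infinite, $f$ is not loxodromic by (BW), so it is parabolic. ∎

**Proof of Theorem A(4).** If $f$ is loxodromic, it preserves a second high-filling clique. Each ray of that clique lies in a gap of $M$ and crosses its side. The closure of the union of these rays is the required lamination.

Conversely, suppose an invariant lamination crosses $\Lambda_M$. Then it crosses every ray of $M$, so each point of $\widetilde M$ lies under a lifted leaf. Non-vertical lifted leaves have Euclidean diameter at most $1$, since they do not cross their integer translates. So there is a highest leaf over each point of $\widetilde M$.

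The open intervals under these highest leaves are pairwise disjoint and cover $\widetilde M$. By compactness there are finitely many of them modulo $1$. Their endpoints are therefore periodic points outside $M$. So some gap is periodic, and Lemma 3.3 applies. ∎

**Corollary 3.4.** *Suppose $Y\subset S$ is an essential finite-type subsurface containing $p$, and each boundary curve of $Y$ has pairwise non-crossing iterates under some positive power of $f$. Then $f$ is loxodromic if and only if it is irreducible. In particular, this holds for endperiodic maps.*

*Proof.* Suppose $f$ is parabolic, with infinite clique $M$. Apply Theorem A(4) to powers of $f$. Together with (2.1), it shows that no ray of $M$ crosses $\partial Y$. By Lemma 2.3(b), $Y$ then contains infinitely many disjoint ideal triangles. But $Y$ has finite area. ∎

## 4. Proof of Theorem B

A loxodromic preserves a finite set of rays, so its rotation number is rational. It remains to show that a parabolic $f$ with rational rotation number forces $S$ to have positive genus.

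Passing to a power, assume that a lift $F$ has a fixed point in $\mathbb R$. Let $M$ be the unique invariant high-filling clique. By Lemmas 3.1 and 3.3, there are no periodic arcs and no periodic gaps.

Take a loop $\ell$, with a vertical lift at $u\in\mathbb R$. After inverting $f$ if necessary, $Fu>u$. Put $x^\pm=\lim_{n\to\infty}F^{\pm n}u$. Then
$$x^-<u<Fu<x^+\le x^-+1, \tag{4.1}$$
and $F(t)>t$ on $(x^-,x^+)$. The fixed rays $r^\pm$ at $x^\pm$ lie in $M$, by (3.1). Each crosses $\ell$ infinitely often.

**Claim.** *With finitely many exceptions, $f$ sends a crossing of $r^+$ with $\ell$ to a crossing with $f\ell$ that is later on $r^+$. For $r^-$ the same holds with "earlier" in place of "later".*

Consider the lifts $\tilde\ell$ of $\ell$ crossing the vertical at $x^+$. We first show that only finitely many of them cross their $F$-image. Otherwise two of them, $\tilde\ell$ and $\gamma\tilde\ell$, give the same crossing of $\ell$ with $f\ell$. Lifts of loops have trivial stabilizers, so $F\gamma\tilde\ell=\gamma F\tilde\ell$ and $F$ commutes with $\gamma$. Then $F$ fixes $\gamma\infty$. There is no periodic arc, so $\gamma$ is a nonzero integer translation. But a semicircle and its translate that both span $x^+$ must cross, whereas $\ell$ is simple.

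The lifts of $\ell$ form a locally finite family. So all but finitely many of those spanning $x^+$ have their left endpoint in $(x^-,x^+)$, where $F$ moves it to the right. If such a lift does not cross its image, the image lies below it, and so meets $r^+$ later. At $x^-$ it is the right endpoint that moves to the right, and the image lies above. This proves the claim.

The claim implies $r^+\ne r^-$, so the last inequality in (4.1) is strict.

Let $\lambda$ be the side of the gap containing $u$. The points $u$ and $Fu$ lie in gaps that are distinct modulo $1$. By Lemma 2.3(b), the closed initial segments of $\ell$ down to $\lambda$ and of $f\ell$ down to $F\lambda$ are disjoint. By Lemma 2.3(a), they miss $r^\pm$.

Choose a lift $\mu$ of $r^+$ just below $\lambda$. Let $c$ be the initial segment of $\ell$ down to $\mu$, and let $c'$ be that of $f\ell$ down to $F\mu$. If $\mu$ is close enough to $\lambda$, then $c\cap c'=\emptyset$ and $c$ contains none of the exceptional crossings. Both $r^+$ and $r^-$ meet $c$, and $f$ carries their crossings with $c$ bijectively to their crossings with $c'$.

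By the claim, the first point of $r^+$ on $c\cup c'$ lies on $c$, and the first point of $r^-$ on $c\cup c'$ lies on $c'$. Form a simple path from $p$ to $p$ by following $r^+$ to its first point and returning along $c$. Form a second one from $r^-$ and $c'$.

These two paths are disjoint. Their ends at $p$ are in the directions $\{u,x^+\}$ and $\{x^-,Fu\}$, which alternate by (4.1). So they give two simple closed curves in $S\cup\{p\}$ that cross exactly once. Thus $S$ has positive genus. ∎

## 5. Parabolics on the flute

### 5.1 The model

Let $D$ be a Denjoy homeomorphism of $\mathbb T=\mathbb R/\mathbb Z$ with rotation number $\alpha$. Choose it so that its minimal Cantor set $X$ has complementary intervals $I_n=D^nI_0$, for $n\in\mathbb Z$, with $0\in I_0$. We also write $D$ for a lift to $\mathbb R$ and regard $\alpha$ as real. There is a continuous nondecreasing function $\pi$, constant on each lift of each $I_n$, with
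$$\pi(0)=0,\qquad \pi(\theta+1)=\pi(\theta)+1,\qquad \pi(D\theta)=\pi(\theta)+\alpha.$$

Put $\theta_n=D^n(0)$, $z_n=(\theta_n,|n|)$ and $Z=\{z_n\}$. Then $W=(\mathbb T\times\mathbb R)\setminus Z$ is the flute. Use coordinates $(\theta,t)$, and let $p$ be the end $t=-\infty$.

Choose bump functions $\chi_n:\mathbb T\to[0,1]$ supported in $I_n$, with $\chi_n(\theta_n)=1$. Define
$$w(\theta,t)=\Big(D\theta,\ t+\sum_n\big(|n+1|-|n|\big)\,\chi_n(\theta)\max\big(0,\,1-\tfrac12\big|t-|n|\big|\big)\Big).$$
This homeomorphism sends $z_n$ to $z_{n+1}$, sends vertical lines to vertical lines, and changes heights by at most $1$.

Let $b_n$ be the vertical line through $z_n$, and let $a_n$ be its part below $z_n$. The $a_n$ are disjoint and $wa_n=a_{n+1}$. So, with the appropriate orientation, $\rho(w)=\alpha$.

Put
$$A_m=\bigcup_{|n|\le m}a_n,\qquad K_m=W\cap\{t\le m+\tfrac12\}.$$
The punctured disc $K_m$ is a regular neighbourhood of the star $A_m$. The *co-core* of $a_n$ is the segment with endpoints on $\partial K_m$ that meets $A_m$ just once, on $a_n$. It cuts off $z_n$.

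Let $V_m$ be the set of rays that leave $K_m$ before crossing $A_m$, using geodesic representatives throughout. Equivalently, the first component of the ray in $K_m$ is isotopic to a vertical segment at some $\theta\in X$. Clearly $V_m\subset V_k$ for $k\le m$.

### 5.2 The perturbation

The next lemma conjugates $w$ without changing it on $K_{m-1}$, while gaining one unit of distance from the vertical rays.

**Lemma 5.1.** *For each $m\ge2$ there are $k>m$ and a homeomorphism $h$ of $W$, supported in $K_k$ and fixing $p$, with the following properties.*

*(a) The map $h^{-1}wh$ is isotopic to $wq$, where $q$ is supported in $K_{k+1}\setminus K_{m-1}$ and is the identity on $I_n\times\mathbb R$ for $|n|<m$.*

*(b) Every $v\in V_k$ contains a copy of each co-core of $h(K_m)$. Every ray not crossing $v$ belongs to $h(V_m)$.*

*Proof.* **A helix.** Let $\delta$ be the least distance from $i\alpha$ to $\mathbb Z$ for $0<|i|\le2m$. Fix $\beta<0$ in the lift of $I_0$ containing $0$. For a large integer $Q$, let $\zeta\in(2,3)$ be the lift of $\theta_Q$. For $t_0\in(2m,2m+1)$, put $\kappa=(Q-t_0)/\pi(\zeta)$. Take $Q$ so large that $\kappa\delta>2m$ for all these $t_0$.

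In $\mathbb R^2$, take the graph of $t=t_0+\kappa\pi(\theta)$ over $[\beta,3]$. Extend it vertically downwards from its left end and upwards from its right end. This line passes through the lift $(\zeta,Q)$ of $z_Q$. After excluding countably many values of $t_0$, it meets no other lift of a point of $Z$. Let $B_0$ be its projection to the cylinder, and put $B_n=w^nB_0$.

The lifts of the lines $B_n$ with $|n|\le m$ are indexed by the parameters $x\in n\alpha+\mathbb Z$. The graph part of lift $x$ lies over an interval whose endpoints have $\pi$-values $x$ and $x+3$. Its height is within $m$ of
$$t_0+\kappa(\pi(\theta)-x).$$
Distinct parameters differ by at least $\delta$. So if $x<x'$, graph $x$ starts and ends to the left of graph $x'$, and lies strictly above it on their common domain. It follows that the lines $B_n$ with $|n|\le m$ are embedded and pairwise disjoint.

**The homeomorphism.** Choose an integer $k>t_0+3\kappa+m$. Above height $k$, each of these lines $B_n$ coincides with $b_n$. Each of the families $\{b_n\}_{|n|\le m}$ and $\{B_n\}_{|n|\le m}$ cuts $K_k$ into sectors. We claim that corresponding sectors contain equally many punctures.

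For this count, push $b_0$ and $B_0$ slightly to the left of their punctures, and transport these pushes by $w$. Then $C=B_0-b_0$ is a closed curve in the plane $W\cup Z\cup\{p\}$. The sum of the winding numbers of $w^nC$ about the points of $Z$ is independent of $n$. The boundaries of two corresponding sectors differ by a cycle of the form $w^nC-w^{n'}C$. This proves the claim.

We can therefore define, first on the lines and then sector by sector, a homeomorphism $h$ supported in $K_k$ that preserves $Z$ and satisfies $h(b_n)=B_n$ for $|n|\le m$. It sends $a_n$ to the part $J_n$ of $B_n$ preceding $z_{Q+n}$.

**Proof of (a).** The map $w^{-1}h^{-1}wh$ is supported in $K_{k+1}$ and preserves each $b_n$ with $|n|<m$. After an isotopy supported in $K_{k+1}$, it is the identity on a regular neighbourhood of the union of these lines with $p$. We may take this neighbourhood to be $K_{m-1}\cup\bigcup_{|n|<m}(\overline{I_n}\times\mathbb R)$. The resulting map is $q$.

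**Proof of (b).** The first component of $v$ in $K_k$ is isotopic to a vertical segment $\sigma$ at some $\theta\in X$. Lift $\sigma$ and $\theta$ to the cover $\mathbb R^2$. The lifts of the $J_n$ crossed by $\sigma$ have consecutive parameters, and $\sigma$ meets them in decreasing order. These parameters include all those in $(\pi(\theta)-2,\pi(\theta))$. So $\sigma$ crosses every $J_n$ with $|n|\le m$.

Consider the piece of $\sigma$ that ends at a crossing with $J_n$ and starts at the preceding crossing, or at $p$. Together with the star $A'=\bigcup J_n$, it bounds a disc. This disc contains $z_n$. Indeed, $z_n$ lies in the same strip $I_n\times\mathbb R$ as the vertical part of $J_n$, to its right and below its graph part. Also $z_n$ is not a tip of $A'$, since $Q>2m$.

Let $K'$ be a thin regular neighbourhood of $A'$, so that $K'$ is isotopic to $h(K_m)$. At each crossing, $\sigma$ traverses $K'$ in a co-core, which is essential. By the preceding paragraph, $\sigma$ forms no bigon with $\partial K'$ outside $K'$ either. So $\sigma$ is in minimal position with $\partial K'$. After straightening, $v\cap K'$ therefore contains a copy of every co-core.

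These copies cut off from $K'$ a polygon $\Delta$ whose only puncture is $p$. Each straightened $J_n$ meets $\Delta$ only in an initial segment. Distinct geodesics issuing from $p$ do not meet before leaving $\Delta$, because $\Delta$ lifts to $\mathbb H/\langle z\mapsto z+1\rangle$, where they are vertical.

A ray not crossing $v$ must leave $\Delta$ through $\partial K'$. It therefore leaves $K'$ before crossing $A'$, which means that it lies in $h(V_m)$. ∎

### 5.3 The limit

Put $k_0=0$ and $g_0=\mathrm{id}$. For $j\ge1$, apply Lemma 5.1 with $m_j=3k_{j-1}+2$ to obtain $k_j,h_j,q_j$. Put $g_j=h_jg_{j-1}$, which is supported in $K_{k_j}$.

The $q_j$ are supported in disjoint punctured annuli that go to infinity. So
$$f=w\,q_1q_2q_3\cdots$$
is a homeomorphism of $W$. Since $q_j$ commutes with $g_{j-1}$, induction shows that $wq_1\cdots q_j$ is isotopic to $g_j^{-1}wg_j$.

Let $\ell\subset K_0$ be the loop encircling $a_0$, and put $n_j=2k_j+1$. For $0\le n\le n_j$, the loop $g_j^{-1}w^ng_j\ell$ lies in $K_{3k_j+1}$. Every $q_i$ with $i>j$ is the identity there. Hence
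$$f^n\ell=g_j^{-1}w^ng_j\ell\qquad(0\le n\le n_j). \tag{5.1}$$
The forward orbit of $\ell$ is therefore cyclically ordered like an orbit of the rotation by $\alpha$. So $\rho(f)=\alpha$, and $f$ is not loxodromic. Two observations show that it is not elliptic.

*First, every loop $v\in V_{k_j}$ satisfies $d(v,g_j\ell)\ge j$.* This is trivial for $j=0$. For $j\ge1$, we have $v\neq g_j\ell$, because $g_j\ell$ lies in $K_{k_j}$. Let $v'$ be the vertex following $v$ on a shortest path to $g_j\ell$. Lemma 5.1(b) gives $h_j^{-1}v'\in V_{m_j}\subset V_{k_{j-1}}$. By induction,
$$d(v',g_j\ell)=d(h_j^{-1}v',g_{j-1}\ell)\ge j-1.$$

*Second, if a loop $u$ lies in $K_k$, then $w^{2k+1}u\in V_k$.* Consider the vertical slits above the punctures $z_i$. The map $w$ permutes them, and their complement is an annulus about $p$. In minimal position, $u$ crosses at least one slit, and crosses only slits with $|i|\le k$. So the first slit crossed by $w^{2k+1}u$ has index $i>k$ and lies outside $K_k$. The part of $w^{2k+1}u$ before that crossing lies in the annulus, so it can be taken to run alongside $a_i$. It therefore leaves $K_k$ vertically.

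Applying both observations with $u=g_j\ell$, and using (5.1), gives
$$d(\ell,f^{n_j}\ell)=d(g_j\ell,w^{n_j}g_j\ell)\ge j.$$
Thus $f$ is parabolic. This proves Theorem C for the flute.

**Proof of Corollary D.** Let $M$ be the invariant high-filling clique of this $f$, and put $\Lambda=\Lambda_M$. By Theorem A(4), no invariant lamination crosses $\Lambda$.

The iterates of $a_0$ accumulate on the unique minimal set of $f$ in the circle, which lies in $M$. The ray $a_0$ is not filling, so it lies in a gap, and every ray of $M$ crosses it infinitely often. Hence $i(f^na_0,a_0)$ is unbounded. So is $i(f^nc,c)$ for the curve $c=\partial K_0$ surrounding $a_0$. Thus $f$ is not tempered.

Let $r\in M$ be an accumulation point of the loops $f^{n_j}\ell$. A ray does not cross itself, so repeated use of Lemma 5.1(b) gives $g_if^{n_j}\ell\in V_{k_i}$ for $i\le j$. The ray $g_ir$ crosses $A_{k_i}$, and the rays approximating it leave $K_{k_i}$ before any such crossing. Hence $g_ir\in V_{k_i}$.

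By Lemma 5.1(b), $g_ir$ contains co-cores that cut $h_i(K_{m_i})=g_i(K_{m_i})$ into once-punctured discs. So $r$ crosses every closed geodesic in $K_{m_i}$, for every $i$. By (2.1), so does $\Lambda$. ∎

## 6. The other surfaces in Theorem C

Remove a small disc around each $z_n$ to obtain a bordered surface $W^\circ$. After an isotopy near the punctures, $f$ permutes these discs compatibly with fixed parametrizations.

It suffices to embed $W^\circ$ essentially in $S$ so that $f$ extends. The cyclic order of the orbit of $\ell$ is then unchanged, so the extension has rotation number $\alpha$. The orbit also stays unbounded. Indeed, if $Y\subset S$ is an essential finite-type subsurface containing $p$, of complexity at least two, then $d_{\mathcal A(Y,p)}\le2d_{\mathcal A(S,p)}$ on loops in $Y$ [AFP, Corollary 4.3]. Apply this to the images of the $K_m$.

**A clopen Cantor set of planar ends.** Add the circle $\mathbb T\times\{+\infty\}$ to the cylinder and cap it with a disc. Extend $D$ over the cap so that it is the identity on a smaller disc $E$.

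By Lemma 5.1(a), $f$ equals $D\times\mathrm{id}$ sufficiently high in each strip $I_n\times\mathbb R$. So it extends across each $I_n\times\{+\infty\}$ and over the interior of the cap. Delete $X\times\{+\infty\}$, and fill each hole of $W^\circ$ with a copy of a disc minus a Cantor set.

The result is a sphere minus $p$ and a Cantor set, with an extension of $f$ that is the identity on $E$. Every $S$ with a clopen Cantor set of planar ends is obtained by replacing $E$ with a suitable surface with one boundary circle. Extend $f$ over that surface by the identity.

**Infinite genus.** Let $\widehat S$ be $S$ with $p$ filled in. Choose a properly embedded half-plane in $\widehat S$ going out a nonplanar end $e$. Inside it, choose a locally finite family of disjoint regions, one for each orbit of $f$ on $Z$: a disc for a finite orbit, and a properly embedded strip for an infinite orbit.

Place small discs indexed by $Z$ in these regions. Cyclic permutations in the discs and shifts in the strips give a homeomorphism of $\widehat S$ that permutes the small discs as $f$ permutes $Z$. We may take it to respect their parametrizations.

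Remove the small discs and glue in $W^\circ$ along the corresponding boundary circles. The two homeomorphisms fit together. The upper end of $W^\circ$ merges with $e$, which was already nonplanar, and the only new end is $p$. By the classification of surfaces [R], the resulting pair is homeomorphic to $(S,p)$. This completes the proof of Theorem C. ∎
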